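\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tM}{\widetilde M}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\inte}{int}

\title[Spectral Ricci bounds on open $3$-manifolds]{Spectral Ricci bounds on
open $3$-manifolds:\\ a short proof of Carron's theorem}
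\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a complete Riemannian $3$-manifold with a Sobolev
inequality is diffeomorphic to $\R^3$ when $-\Delta+\lambda\rho\ge0$ for some
$\lambda>1$, where $\rho$ is the least eigenvalue of the Ricci tensor. This
contains Carron's two theorems and removes their integrability assumptions.
\end{abstract}

\maketitle

\section{Introduction}

On a surface, a spectral lower bound on the Gauss curvature $K$ can do the work
of a pointwise one. Castillon \cite{Cas} proved that a complete open oriented
surface with $-\Delta+\lambda K\ge0$ for some $\lambda>1/4$ is conformally a
plane or a punctured plane. Carron \cite{Car} recently obtained a topological
analogue in dimension three. The purpose of this paper is to give a simpler
proof of his result.

Our manifolds are connected and have no boundary unless one is mentioned. We
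write $\Delta=\dive\nabla$, which is opposite to the convention of \cite{Car},
and we omit the Riemannian measures from integrals. The least eigenvalue of the
Ricci tensor at $x$ is denoted by $\rho(x)$, and $\rho_-=\max(-\rho,0)$. We
consider two conditions on a complete Riemannian manifold $(M^3,g)$:
\begin{itemize}
\item the Sobolev inequality, with a constant $\gamma>0$,
\begin{equation}\label{Sob}\tag{Sob${}_\gamma$}
\gamma\Big(\int_M f^6\Big)^{1/3}\le\int_M|\nabla f|^2
\qquad\text{for all }f\in C_c^\infty(M);
\end{equation}
\item the spectral Ricci bound, with a constant $\lambda>0$,
\begin{equation}\label{Spec}\tag{Ric${}_\lambda$}
\int_M\big(|\nabla f|^2+\lambda\rho f^2\big)\ge0
\qquad\text{for all }f\in C_c^\infty(M).
\end{equation}
\end{itemize}
The two main theorems of \cite{Car} assume \eqref{Sob} and
$-\Delta-\lambda\rho_-\ge0$. They state that $M$ is diffeomorphic to $\R^3$ if
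$\lambda>2$ and $\rho_-\in L^{3/2}$, or if $\lambda>1$ and $\Ric\in L^{3/2}$.
Since $\rho\ge-\rho_-$, both are contained in the following statement.

\begin{thm}\label{main}
A complete Riemannian manifold $(M^3,g)$ that satisfies \eqref{Sob} for some
$\gamma>0$ and \eqref{Spec} for some $\lambda>1$ is diffeomorphic to $\R^3$.
\end{thm}

H\"older's inequality and \eqref{Sob} give
$\int\rho_-f^2\le\gamma^{-1}\|\rho_-\|_{L^{3/2}}\int|\nabla f|^2$, so there is
also an integral version.\footnote{The corresponding corollaries in \cite{Car}
are printed with the exponent $1/3$. The application of H\"older's inequality on
which they rest gives $2/3$.}

\begin{crl}
A complete Riemannian manifold $(M^3,g)$ that satisfies \eqref{Sob} and
\[
\Big(\int_M\rho_-^{3/2}\Big)^{2/3}<\gamma
\]
is diffeomorphic to $\R^3$.
\end{crl}

Complete open $3$-manifolds with $\Ric\ge0$ were classified with minimal
surfaces by Schoen and Yau \cite{SY82} and Liu \cite{Liu}. Under \eqref{Spec},
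manifolds with two ends are the subject of the splitting theorems in
\cite{LW,APX,CMMR,MP}. Level sets of harmonic functions were related to scalar
curvature through the Gauss--Bonnet formula by Stern \cite{St}, and the method
was developed for Green functions in \cite{MW,AMO,CM}. It has since been used to
exhaust manifolds of nonnegative scalar curvature by domains with boundary of
low genus \cite{YZ,YoZ,CF}. In particular, You and Zhang proved that a complete
contractible $3$-manifold of nonnegative scalar curvature is diffeomorphic to
$\R^3$ \cite{YoZ}, and went on to a general classification \cite{YoZ2}.

Carron shows in turn that the universal cover of $M$ is contractible, that $M$
is simply connected, and that $M$ is simply connected at infinity. He works with
a conformal metric that satisfies a Bakry--\'Emery condition. Simple
connectedness comes from heat kernel and volume estimates when $\lambda>2$, and
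from an index theorem for the Dirac operator when $\Ric\in L^{3/2}$. The last
stage finds spheres among the level sets of the Green function, by means of a
gradient estimate, a differential inequality from \cite{CM}, and the
integrability of $\rho_-$. One could now quote \cite{YoZ} for that stage, at the
cost of a much harder theorem.

We keep Carron's idea of looking for spherical level sets, but we stay in the
metric $g$ and use none of these tools. The proof has two steps.
\begin{enumerate}[i)]
\item Let $h>0$ be harmonic outside a compact set and tend to $0$ at infinity.
If all low regular level sets of $h$ had Euler characteristic $\chi\le0$, then
$|\nabla h|$ would satisfy an estimate of Carleman type, with weight $e^{-kh}$
and constants independent of $k$. As in proofs of unique continuation, letting
$k\to\infty$ would force $\nabla h$ to vanish near infinity. Hence there are
arbitrarily low level sets with $\chi>0$.
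\item Every closed connected surface in $M$ with $\chi>0$ bounds a ball, because
the universal cover has only one end.
\end{enumerate}
By the maximum principle, the resulting balls exhaust $M$. No separate argument
for simple connectedness is needed. The Carleman estimate is the new ingredient,
and step ii) is a combination of standard arguments. Beyond textbook material,
we quote only the following two results.
\begin{itemize}
\item \emph{The Poincar\'e conjecture}, proved by Perelman (see \cite{MT}): a
closed simply connected $3$-manifold is diffeomorphic to $\bS^3$.
\item \emph{The disc theorem} \cite{Pal}: any two smooth closed $3$-balls in a
connected $3$-manifold are carried one to the other by a compactly supported
diffeomorphism.
\end{itemize}
The first is also implicit in \cite{Car}, since a punctured homotopy $3$-sphere
is contractible and simply connected at infinity.

Section~\ref{sec:harm} constructs $h$ and estimates its gradient.
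Section~\ref{sec:level} carries out step i), and Section~\ref{sec:proof}
contains step ii) and the conclusion. Two known auxiliary facts are proved in
the appendix.

\section{Harmonic functions of finite energy}\label{sec:harm}

From now on, $(M,g)$ satisfies the hypotheses of Theorem~\ref{main}. It is not
compact, since \eqref{Sob} would fail for $f=1$. Let $W^{1,2}_c$ be the space of
compactly supported $W^{1,2}$ functions. Both hypotheses extend to this space by
density. With $\delta=1-1/\lambda>0$, condition \eqref{Spec} reads
\begin{equation}\label{gap}
\int_M\big(|\nabla f|^2+\rho f^2\big)\ge\delta\int_M|\nabla f|^2
\qquad\text{for all }f\in W^{1,2}_c.
\end{equation}
We fix $o\in M$ and Lipschitz functions $0\le\eta_R\le1$ with $\eta_R=1$ on
$B(o,R)$, $\eta_R=0$ outside $B(o,2R)$ and $|\nabla\eta_R|\le1/R$.

\subsection{Existence and a Liouville property}

\begin{lemm}\label{poisson}
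For every $\sigma\in C_c^\infty(M)$ there is a smooth function $u$ such that
$-\Delta u=\sigma$, $\int_M|\nabla u|^2<\infty$, and $u\to0$ at infinity.
\end{lemm}

\begin{proof}
By \eqref{Sob}, the completion of $C_c^\infty(M)$ for the norm
$\|\nabla f\|_{L^2}$ is a Hilbert space contained in $L^6$, on which
$f\mapsto\int\sigma f$ is continuous. The Riesz theorem gives a weak solution
$u$ in this space, and $u$ is smooth by elliptic regularity. For $x$ far from
$\supp\sigma$, Lemma~\ref{moser} gives $|u(x)|\le C\|u\|_{L^6(B(x,1))}$, which
tends to $0$ as $x\to\infty$.
\end{proof}

Let $u$ be harmonic on an open set $\Omega$, and put $q=|\nabla u|$. The
function $q$ is locally Lipschitz, and $|\nabla q|\le|\nabla^2u|$. Bochner's
formula gives, almost everywhere on $\Omega$,
\begin{equation}\label{bochner}
\tfrac12\Delta q^2=|\nabla^2u|^2+\Ric(\nabla u,\nabla u)\ge|\nabla q|^2+\rho q^2.
\end{equation}
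The next argument goes back to Schoen and Yau \cite{SY76}.

\begin{lemm}\label{cacc}
For every Lipschitz function $\eta$ with compact support in $\Omega$,
\[
\delta\int_M|\nabla(\eta q)|^2\le\int_Mq^2|\nabla\eta|^2 .
\]
In particular, a harmonic function $u$ on $M$ with $\int_M|\nabla u|^2<\infty$
is constant.
\end{lemm}

\begin{proof}
Multiplying \eqref{bochner} by $\eta^2$ and integrating by parts, we get
\[
\int_M\big(|\nabla(\eta q)|^2+\rho\,\eta^2q^2\big)\le\int_Mq^2|\nabla\eta|^2 ,
\]
and \eqref{gap} gives the inequality. If $\Omega=M$ and $q\in L^2$, then
\eqref{Sob} yields
$\delta\gamma\|\eta_Rq\|_{L^6}^2\le R^{-2}\|q\|_{L^2}^2\to0$, so $q=0$.
\end{proof}

\subsection{The potential $h$}
Fix $\sigma\in C_c^\infty(M)$ with $\sigma\ge0$ and $\int_M\sigma=1$, and let
$h$ be the solution of $-\Delta h=\sigma$ given by Lemma~\ref{poisson}. The
maximum principle shows that $h>0$. For the rest of the paper we set
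\[
q=|\nabla h|,\qquad\Sigma_t=\{h=t\},\qquad t_0=\min_{\supp\sigma}h>0 .
\]
The sets $\{h\ge t\}$ are compact for $t>0$, and $h$ is harmonic on $\{h<t_0\}$.
For a regular value $t\in(0,t_0)$, the divergence theorem on $\{h\ge t\}$ gives
$\int_{\Sigma_t}q=1$. By Sard's theorem and the coarea formula,
\begin{equation}\label{flux}
\int_{\{h<t\}}q^2=t\qquad\text{for }0<t\le t_0 .
\end{equation}
We also need the classical Hardy inequality attached to a positive superharmonic
function (compare \cite{LW}):
\begin{equation}\label{hardy}
\frac14\int_M\frac{q^2}{h^2}f^2\le\int_M|\nabla f|^2
\qquad\text{for all }f\in W^{1,2}_c .
\end{equation}
It follows from
\[
0\le\int_M\frac{f^2}{h}\,\sigma
=\int_M\Big(\frac{2f}{h}\la\nabla f,\nabla h\ra-\frac{q^2}{h^2}f^2\Big)
\le\int_M\Big(2|\nabla f|^2-\frac{q^2}{2h^2}f^2\Big).
\]

\begin{lemm}\label{decay}
As $t\to0$, we have $\int_{\{h<t\}}q^3=o(t^{3/2})$.
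\end{lemm}

\begin{proof}
Let $\theta$ be a smooth function that vanishes near $\supp\sigma$ and equals
$1$ outside a compact set. Put $\eta=\theta\eta_R$. By \eqref{hardy} with
$f=\eta q$ and by Lemma~\ref{cacc},
\[
\int_M\eta^2\frac{q^4}{h^2}\le\frac4\delta\int_Mq^2|\nabla\eta|^2 .
\]
The right side stays bounded as $R\to\infty$, so $q^4/h^2$ is integrable on $M$.
The Cauchy--Schwarz inequality and \eqref{flux} now give
\[
\int_{\{h<t\}}q^3\le t\int_{\{h<t\}}q\cdot\frac{q^2}{h}
\le t^{3/2}\Big(\int_{\{h<t\}}\frac{q^4}{h^2}\Big)^{1/2}.
\]
The last integral tends to $0$, because the sets $\{h<t\}$ decrease to the empty
set.
\end{proof}

\section{Euler characteristic of the level sets}\label{sec:level}

This section is devoted to step i).

\begin{prop}\label{levels}
There are arbitrarily small regular values $t>0$ of $h$ with $\chi(\Sigma_t)>0$.
\end{prop}

\subsection{A pointwise inequality}
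Let $K$ denote the Gauss curvature of the level sets of $h$. The following
computation is a rearrangement of the one in \cite{St}. It keeps the tangential
Ricci curvatures in place of the scalar curvature. In $\R^3$ it reduces to the
known formula $\Delta\log q=-2K$.

\begin{lemm}\label{pointwise}
At every point of $\{h<t_0\}$ where $q>0$,
\[
\frac{\Delta q}{q}\ge\frac{|\nabla q|^2}{q^2}+2\rho-2K .
\]
\end{lemm}

\begin{proof}
Complete $\nu=\nabla h/q$ to an orthonormal basis $(e_1,e_2,\nu)$. The second
fundamental form $A$ of the level set is the restriction of $q^{-1}\nabla^2h$.
We have $dq=\nabla^2h(\nu,\cdot)$, and $q\tr A=-\nabla^2h(\nu,\nu)$ because $h$
is harmonic. Hence
\[
|\nabla^2h|^2=q^2|A|^2+2|\nabla q|^2-q^2(\tr A)^2=2|\nabla q|^2-2q^2\det A .
\]
The Gauss equation is
\[
2K=2\det A+\Ric(e_1,e_1)+\Ric(e_2,e_2)-\Ric(\nu,\nu).
\]
Substituting both in the equality of \eqref{bochner}, we obtain
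\[
q\Delta q=|\nabla q|^2+q^2\big(\Ric(e_1,e_1)+\Ric(e_2,e_2)-2K\big).\qedhere
\]
\end{proof}

\subsection{Integration over the level sets}
In integrals over $M$, a function of one variable and its derivatives are
understood to be evaluated at $h$.

\begin{lemm}\label{integrated}
Let $0<b\le t_0$, and suppose that $\chi(\Sigma_t)\le0$ for every regular value
$t\in(0,b)$. Then for every $\varphi\in C_c^\infty((0,b))$, the function
$f=\varphi(h)\sqrt q$ belongs to $W^{1,2}_c$ and
\begin{equation}\label{key}
\int_M\big(2|\nabla f|^2+\rho f^2\big)
\le\int_M\big(\varphi'^2-\varphi\varphi''\big)q^3 .
\end{equation}
\end{lemm}

\begin{proof}
The function $\varphi(h)$ has compact support in the region where $h$ is
harmonic. Put $J=\int_M(\varphi'^2+\varphi\varphi'')q^3$. Since
$\Delta(\varphi(h)^2)=2(\varphi'^2+\varphi\varphi'')q^2$, we have
\begin{equation}\label{parts}
2J=\int_Mq\,\Delta(\varphi(h)^2)=-2\int_M\varphi\varphi'\la\nabla h,\nabla q\ra .
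\end{equation}

We handle the critical points of $h$ with the regularization
$q_s=\sqrt{q^2+s}$, $s>0$, as in \cite{St}. Where $q=0$, the smooth function
$q_s$ attains its minimum, so $\Delta q_s\ge0$. Where $q>0$, we have
$\Delta q_s\ge(q/q_s)\Delta q$, because $q_s$ is a convex function of $q$.
Moreover, \eqref{bochner} shows that $\Delta q\ge\rho q$ is bounded below on
$\{q>0\}\cap\supp\varphi(h)$. Fatou's lemma therefore gives
\begin{equation}\label{fatou}
\int_{\{q>0\}}\varphi^2\Delta q\le\liminf_{s\to0}\int_M\varphi^2\Delta q_s
=\lim_{s\to0}\int_Mq_s\,\Delta(\varphi(h)^2)=2J .
\end{equation}
In particular, $\varphi^2\Delta q$ is integrable on $\{q>0\}$.

For a regular value $t\in(0,b)$, the Gauss--Bonnet formula gives
$\int_{\Sigma_t}K\le0$. So by Lemma~\ref{pointwise},
\[
\int_{\Sigma_t}\frac{|\nabla q|^2}{q^2}\le\int_{\Sigma_t}\frac{\Delta q-2\rho q}{q}.
\]
Multiply by $\varphi(t)^2$ and integrate in $t$. Sard's theorem, the coarea
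formula and \eqref{fatou} yield
\begin{equation}\label{Ibound}
I:=\int_{\{q>0\}}\varphi^2\frac{|\nabla q|^2}{q}\le2J-2\int_M\rho f^2 .
\end{equation}

Thus $I$ is finite. Since $\nabla q=0$ almost everywhere on $\{q=0\}$, dominated
convergence shows that the Lipschitz functions $\varphi(h)\sqrt{q+s}$ converge
to $f$ in $W^{1,2}$ as $s\to0$, and that
\[
\int_M|\nabla f|^2
=\frac I4+\int_M\varphi\varphi'\la\nabla h,\nabla q\ra+\int_M\varphi'^2q^3
=\frac I4-J+\int_M\varphi'^2q^3 .
\]
The second equality is \eqref{parts}. Combined with \eqref{Ibound}, this gives
$\int_M(2|\nabla f|^2+\rho f^2)\le2\int_M\varphi'^2q^3-J$, which is \eqref{key}.
\end{proof}

\subsection{Proof of Proposition~\ref{levels}}
Suppose that the proposition fails. Then Lemma~\ref{integrated} applies with
$b=4a$ for some $a>0$. By \eqref{hardy}, \eqref{gap} and \eqref{key}, in this
order,
\begin{equation}\label{oneD}
\frac{1+\delta}{4}\int_M\frac{\varphi^2}{h^2}\,q^3
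\le(1+\delta)\int_M|\nabla f|^2
\le\int_M\big(\varphi'^2-\varphi\varphi''\big)q^3 .
\end{equation}
We take $\varphi=w\zeta$, where $\zeta\in C_c^\infty((0,4a))$ and
$w(t)=t^{1/4}e^{-kt/2}$ with $k>0$. Whatever the value of $k$, we have
$-(\log w)''=1/(4t^2)$, and so
\[
\varphi'^2-\varphi\varphi''
=\frac{\varphi^2}{4t^2}+w^2\big(\zeta'^2-\zeta\zeta''\big).
\]
Thus \eqref{oneD} becomes the Carleman estimate
\begin{equation}\label{carleman}
\frac\delta4\int_Me^{-kh}h^{-3/2}\zeta^2q^3
\le\int_Me^{-kh}h^{1/2}\big(\zeta'^2-\zeta\zeta''\big)q^3 .
\end{equation}

Fix a smooth function $\beta$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. For $0<\ve<a/2$, let $\zeta(t)=\beta(t/\ve)\,\beta(4-t/a)$. Then
$\zeta=1$ on $[2\ve,2a]$. The function $\zeta'^2-\zeta\zeta''$ is $O(\ve^{-2})$
on $(\ve,2\ve)$, does not depend on $\ve$ on $(2a,3a)$, and vanishes elsewhere.
Hence
\[
e^{-ka}\int_{\{2\ve<h<a\}}q^3
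\le C\ve^{-3/2}\int_{\{h<2\ve\}}q^3+Ce^{-2ka},
\]
with $C$ independent of $\ve$ and $k$. Letting $\ve\to0$ and using
Lemma~\ref{decay}, we find
\[
\int_{\{h<a\}}q^3\le Ce^{-ka}\qquad\text{for every }k>0 .
\]
So $q=0$ on $\{h<a\}$, which contradicts \eqref{flux}.\qed

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Surfaces of positive Euler characteristic bound balls}
The next proof combines the one-end argument of Cao, Shen and Zhu \cite{CSZ},
which is also used in \cite{Car}, with the usual way of passing irreducibility
down a covering (compare \cite{Hat}). We do not assume that $M$ is orientable.

\begin{prop}\label{ball}
Every closed connected embedded surface $S\subset M$ with $\chi(S)>0$ is the
boundary of a smooth closed $3$-ball in $M$.
\end{prop}

\begin{proof}
Let $\pi\colon\tM\to M$ be the universal Riemannian covering. By
Lemma~\ref{lift}, $\tM$ satisfies the hypotheses of Theorem~\ref{main}, so
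Lemmas~\ref{poisson} and~\ref{cacc} hold on $\tM$. Let $\tS$ be a component of
$\pi^{-1}(S)$. As $\pi_1(S)$ is finite, $\tS$ is closed and $\chi(\tS)>0$. Every
loop in $\tM$ has zero intersection number with $\tS$ modulo $2$, so $\tS$
separates $\tM$ into two components $U_0$ and $U_1$. In particular, $\tS$ is
orientable, and hence a sphere.

Choose a smooth function $v$ on $\tM$ which, outside a compact neighbourhood of
$\tS$, equals $0$ on $U_0$ and $1$ on $U_1$. Let $u$ be the solution of
$-\Delta u=\Delta v$ given by Lemma~\ref{poisson}. Then $u+v$ is harmonic with
finite energy, so it is a constant $c$ by Lemma~\ref{cacc}. Since $u\to0$ at
infinity, we have $c=i$ whenever $U_i$ is unbounded. As $\tM$ is not compact,
exactly one of the two components is unbounded. Call it $U$, and put
$B=\tM\setminus U$.

The compact manifold $B$ has boundary $\tS$, and it is simply connected by van
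Kampen's theorem. Capping it with a ball gives $\bS^3$, by the Poincar\'e
conjecture. By the disc theorem, $B$ is therefore a smooth closed ball.

It remains to see that $\pi$ is injective on $B$, since $\pi(B)$ is then a ball
with boundary $S$. Let $\tau$ be a deck transformation other than the identity.
If $\tau\tS\subset B$, then the connected unbounded set $U$ misses $\tau\tS$ and
so lies in $\tau U$. This means that $\tau B\subset B$, and Brouwer's theorem
gives a fixed point of $\tau$, which is impossible. Now $\tau\tS$ is connected,
and is either equal to $\tS$ or disjoint from it. Hence $\tau\tS\subset U$. The
same argument for $\tau^{-1}$ gives $\tS\subset\tau U$. So the connected set $B$
misses $\tau\tS$ and meets $\tau U$. It follows that $B\subset\tau U$, that is,
$B\cap\tau B=\emptyset$.
\end{proof}

\subsection{Exhaustion by balls}
Let $L\subset M$ be any compact connected set containing $\supp\sigma$. By
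Proposition~\ref{levels}, there is a regular value $t\in(0,\min_Lh)$ such that
some component $S$ of $\Sigma_t$ has $\chi(S)>0$. By Proposition~\ref{ball}, $S$
bounds a smooth closed ball $D$. If $D$ were disjoint from $L$, then $h$ would be
harmonic on $D$ and constant on $\partial D$. It would then be constant on $D$,
and $t$ would not be a regular value. Thus $L$ meets $D$. Since $L$ is connected
and misses $\partial D$, it lies in $\inte D$.

Consequently, $M$ is a union of smooth closed balls $D_j$, $j\ge1$, with
$D_j\subset\inte D_{j+1}$. By the disc theorem, each
$D_{j+1}\setminus\inte D_j$ is diffeomorphic to $\bS^2\times[0,1]$. So $M$ is
obtained from $D_1$ by attaching a collar $\partial D_1\times[0,\infty)$, and it
is diffeomorphic to $\R^3$.\qed

\begin{rem}
Theorem~\ref{main} is false for $\lambda=1/2$. Consider the hyperbolic metric
$dr^2+\sinh^2\!r\,d\theta^2+\cosh^2\!r\,dz^2$ on $\R^2\times\bS^1$. Here
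$\Delta r=\coth r+\tanh r\ge2$, so $\int f^2\le\int|\nabla f|^2$. As $\rho=-2$,
this is \eqref{Spec} with $\lambda=1/2$. Together with the embedding
$W^{1,2}\subset L^6$, valid in bounded geometry, it also gives \eqref{Sob}. We
do not treat the range $1/2<\lambda\le1$.
\end{rem}

\appendix
\section{Two auxiliary facts}

The first fact is Moser's mean value inequality \cite{Mos}.

\begin{lemm}\label{moser}
Let $(M^3,g)$ be complete and satisfy \eqref{Sob}. If $u$ is harmonic near the
closure of $B(x,1)$, then $|u(x)|\le C(\gamma)\|u\|_{L^6(B(x,1))}$.
\end{lemm}

\begin{proof}
For $j\ge0$, put $p_j=6\cdot3^j$ and $B_j=B(x,2^{-1}+2^{-j-1})$. The function
$v=|u|^{p_j/2}$ is $C^2$ and subharmonic, so
$\int|\nabla(\eta v)|^2\le\int v^2|\nabla\eta|^2$ for every Lipschitz function
$\eta$ that vanishes outside $B_j$. Take $\eta=1$ on $B_{j+1}$, with
$|\nabla\eta|\le2^{j+2}$. Then \eqref{Sob} gives
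\[
\|u\|_{L^{p_{j+1}}(B_{j+1})}\le\big(4^{j+2}/\gamma\big)^{1/p_j}\|u\|_{L^{p_j}(B_j)} .
\]
The product of these constants converges, and the lemma follows by iteration.
\end{proof}

The second fact is in the appendix of \cite{Car}. We prove it by pushing test
functions down, a standard device in the spectral theory of coverings.

\begin{lemm}\label{lift}
If a complete manifold $(M^3,g)$ satisfies \eqref{Sob} and \eqref{Spec}, then so
does its universal Riemannian cover $\pi\colon\tM\to M$, with the same
constants.
\end{lemm}

\begin{proof}
Given $f\in C_c^\infty(\tM)$, put
$F(x)=\big(\sum_{\pi(y)=x}f(y)^2\big)^{1/2}$. Locally, $F$ is the Euclidean norm
of a finite family of smooth functions. Hence $F$ is Lipschitz with compact
support, and $|\nabla F|^2(x)\le\sum_{\pi(y)=x}|\nabla f|^2(y)$ almost
everywhere. Therefore
\[
\int_M|\nabla F|^2\le\int_{\tM}|\nabla f|^2,\qquad
\int_MF^6\ge\int_{\tM}f^6,\qquad
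\int_M\rho F^2=\int_{\tM}(\rho\circ\pi)f^2 .
\]
So \eqref{Sob} and \eqref{Spec} for $F$ imply the same inequalities for $f$.
\end{proof}

\end{document}
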